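\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} Unordered saturation in multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\subs}{\subseteq}

\begin{document}
\maketitle

\begin{abstract}
A $k$-partite $k$-uniform hypergraph with classes of size $n$ is $K_{p_1,\dots,p_k}$-saturated if every missing edge completes a new copy of $K_{p_1,\dots,p_k}$, with its classes in any order. Alon solved the ordered version of the corresponding minimization problem in 1985. Gan, Kor\'andi and Sudakov proved that the two versions agree asymptotically for graphs, and asked for an asymptotically tight bound in the unordered hypergraph problem. We determine the leading coefficient up to an absolute constant factor for all parameters: if $p_1\le\dots\le p_k$ and $n$ is large, the minimum number of edges is
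\[ k\Big(p_1-1+\Theta\Big(\sum_i\frac{p_i-p_1}{i^2}\Big)+o(1)\Big)n^{k-1}. \]
For $K_{s,t,\dots,t}$ with $s<t$ we find the asymptotic value $\frac k2(s+t-2)n^{k-1}$ whenever $k\ge 4+2(s-1)/(t-s)$. We also show that for $k\ge3$ the ordered and unordered problems have different leading terms unless all the $p_i$ are equal.
\end{abstract}

\section{Introduction}

Saturation problems ask how few edges a graph can have if each of its missing edges completes a copy of a given graph. Erd\H{o}s, Hajnal and Moon \cite{EHM} answered this question for cliques and proposed a bipartite version, in which the host has two classes of size $n$ and only edges between the classes are considered. Wessel \cite{W} and Bollob\'as \cite{B67} solved the bipartite problem for $K_{s,t}$ in the \emph{ordered} setting, where the class of size $s$ has to lie in a prescribed class of the host. The survey \cite{CFFS} describes the many later developments.

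The \emph{unordered} problem allows every copy of $K_{s,t}$. Moshkovitz and Shapira \cite{MS} conjectured that this freedom saves only a constant number of edges, and proposed a value for the constant. Gan, Kor\'andi and Sudakov \cite{GKS} proved that the minimum is indeed $(s+t-2)n+O(1)$, and their error term was improved by Chakraborti, Chen and Hasabnis \cite{CCH}. The paper \cite{GKS} closes by asking for an asymptotically tight bound for $k$-partite $k$-uniform hypergraphs.

To state this problem, identify such a hypergraph with its edge set $H\subs[n]^k$. A copy of the complete $k$-partite hypergraph $K_{p_1,\dots,p_k}$ is a \emph{box} $B_1\times\dots\times B_k$ whose side lengths $|B_i|$ are $p_1,\dots,p_k$ in some order. As in \cite[Section 5]{GKS}, we call $H$ \emph{$K_{p_1,\dots,p_k}$-saturated} if adding any non-edge creates a new copy. Let $\sat_n(p_1,\dots,p_k)$ be the least number of edges in such an $H$. This definition does not require $H$ to be $K_{p_1,\dots,p_k}$-free, and is also known as semisaturation. Our lower bounds of course remain valid if freeness is required.

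Suppose that $p_1\le\dots\le p_k$. Alon \cite{A} proved that the answer to the ordered problem is $n^k-\prod_i(n-p_i+1)$. Moshkovitz and Shapira \cite{MS} solved the unordered problem for \emph{weak} saturation, where the non-edges are added one after another; see \cite{BTT,T} for further results of that kind. These two theorems give
\begin{equation}\label{eq:known}
k(p_1-1)-o(1)\ \le\ \frac{\sat_n(p_1,\dots,p_k)}{n^{k-1}}\ \le\ \sum_{i=1}^k(p_i-1),
\end{equation}
and we know of no better general bounds for $k\ge3$. Here and below, $k$ and the $p_i$ are fixed and $n\to\infty$.

The problem contains a classical question of coding theory, since $\sat_n(1,\dots,1,2)$ is the smallest size of a code of length $k$ and covering radius one over $n$ symbols. Rodemich \cite{R} showed that this is at least $n^{k-1}/(k-1)$. His bound is asymptotically attained when $k-1$ is a prime power, but to our knowledge the leading coefficient is not known for general $k$. Our main result determines the leading coefficient, and even its excess over the weak saturation bound, up to an absolute constant factor for all parameters.

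\begin{THM}\label{thm:main}
Let $k\ge2$ and $1\le p_1\le\dots\le p_k$, and put $Q=\sum_{i=1}^k(p_i-p_1)/i^2$. Then
\[ k\Big(p_1-1+\frac{Q}{36}\Big)-o(1)\ \le\ \frac{\sat_n(p_1,\dots,p_k)}{n^{k-1}}\ \le\ k\,(p_1-1+2000\,Q)+o(1). \]
\end{THM}

For example, for $K_{1,2,\dots,k}$ the bounds in \eqref{eq:known} are $0$ and $\binom k2$, and the truth is of order $k\log k$. When one class is smaller than the rest and the others are equal, we can find the coefficient itself.

\begin{THM}\label{thm:exact}
Let $1\le s<t$ and $k\ge 4+2(s-1)/(t-s)$. Then, with $k-1$ classes of size $t$,
\[ \sat_n(s,t,\dots,t)=\Big(\frac k2(s+t-2)+o(1)\Big)n^{k-1}. \]
The same holds if saturated hypergraphs are required to be $K_{s,t,\dots,t}$-free.
\end{THM}

Substituting $k=2$ in this formula gives the leading term found in \cite{GKS}. The hypothesis holds for all $t>s$ when $k\ge2s+2$, and for all $k\ge5$ when $t\ge3s-2$. Finally, the agreement between the ordered and unordered problems turns out to be special to graphs.

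\begin{THM}\label{thm:gap}
If $k\ge3$ and $1\le p_1\le\dots\le p_k$, then
\[ \sat_n(p_1,\dots,p_k)\le\Big(\sum_{i=1}^k(p_i-1)-\frac{p_k-p_1}{2}+o(1)\Big)n^{k-1}. \]
\end{THM}

Section~\ref{sec:lower} describes the structure of sparse saturated hypergraphs and deduces the lower bound in Theorem~\ref{thm:main}. The constructions for all three theorems are in Section~\ref{sec:upper}. We complete the proof of Theorem~\ref{thm:exact} in Section~\ref{sec:case}.

\section{Lower bounds on the saturation number}\label{sec:lower}

Let $H\subs[n]^k$ be a smallest $K_{p_1,\dots,p_k}$-saturated hypergraph, so that $|H|=O(n^{k-1})$. Put $a=p_1-1$ and $b_i=p_i-p_1$. For each non-edge $x$ fix a copy
\[ B(x)=\prod_{i=1}^k\big(\{x_i\}\cup A_i(x)\big),\qquad x_i\notin A_i(x), \]
all of whose points except $x$ are edges. Write $|A_i(x)|=a+b_i(x)$. The numbers $b_i(x)$ are then a permutation of the $b_i$.

A \emph{line} in \emph{direction} $i$ is the set of $n$ points obtained by fixing all coordinates except the $i$th. We write $\dir(\ell)$ for the direction of $\ell$, and call $|H\cap\ell|$ its \emph{degree}. If $\dir(\ell)=i$, let
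\[ E_x(\ell)=\{y\in\ell: y_i\in A_i(x)\}. \]

We will count the edges line by line. The difficulty is that each edge lies on $k$ lines, and the following lemma is what lets us control the overlaps. For graphs, a related use of short paths through vertices of small degree appears in \cite{CCH}.

\begin{LEMMA}\label{lem:structure}
There is a set $X$ of $(1-o(1))n^k$ non-edges, and for each $x\in X$ there are a linear order $<_x$ on $[k]$ and a family of lines $\cL_x$, such that the following hold with $\cL=\bigcup_{x\in X}\cL_x$.
\begin{enumerate}
\item[(i)] The $k$ lines through $x$ belong to $\cL_x$, and $E_x(\ell)\subs H$ for every $\ell\in\cL_x$.
\item[(ii)] If $\ell\in\cL_x$ and another line $\ell'\in\cL$ meets $E_x(\ell)$, then $\ell'\in\cL_x$ and $\dir(\ell')<_x\dir(\ell)$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Let $D_h=(\log n)^{(k+1)^h}$. Each box $B(x)$ meets $O(1)$ lines. By averaging over the integers $0\le h\le\log\log\log n$, we find $D=D_h$ such that only $o(n^k)$ of these boxes meet a line with degree in $(D,D^{k+1}]$. Note that $D\to\infty$ and $D=n^{o(1)}$. Call a line \emph{light} if its degree is at most $D$, and \emph{heavy} if its degree exceeds $D^{k+1}$. There are $O(n^{k-1}/D)$ lines that are not light, and $O(n^{k-1}/D^{k+1})$ heavy lines. After discarding $o(n^k)$ non-edges $x$, we may assume that all lines through $x$ are light and that every line meeting $B(x)$ is light or heavy.

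A \emph{walk} of length $r\ge0$ from $x$ is a sequence
\[ (i_1,u_1,i_2,u_2,\dots,i_r,u_r,i_{r+1}), \]
where $i_1,\dots,i_r$ are distinct directions, $u_h\in A_{i_h}(x)$, and $i_{r+1}$ is a direction different from $i_r$. Put $y_0=x$, and obtain $y_h$ from $y_{h-1}$ by changing coordinate $i_h$ to $u_h$. Let $\ell_h$ be the line through $y_{h-1}$ in direction $i_h$. For $1\le h\le r$, the point $y_h$ is thus an edge on both $\ell_h$ and $\ell_{h+1}$. The walk is \emph{light} if $\ell_1,\dots,\ell_{r+1}$ are light.

If $r\ge2$, the \emph{head} of the walk is $(i_1,u_1,i_2)$ and its \emph{tail} is $(i_2,u_2,\dots,i_{r+1})$. Both are regarded as walks from $x$. The points $y'_h$ and lines $\ell'_h$ of the tail are obtained from $y_h$ and $\ell_h$ by resetting coordinate $i_1$ to $x_{i_1}$. If $i_{r+1}=i_1$, this means that $\ell'_{r+1}=\ell_{r+1}$.

\begin{CLAIM}\label{claim:walk}
For all but $o(n^k)$ of the remaining non-edges $x$, every walk of length $r\ge2$ from $x$ has the following properties.
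\begin{enumerate}
\item[(a)] If it is light, then $i_{r+1}\ne i_1$.
\item[(b)] It is light if and only if its head and its tail are light.
\end{enumerate}
\end{CLAIM}

\begin{proof}
We count the exceptions. We may fix $r$, the directions and the index $h$ used below, since there are $O(1)$ choices for them.

Suppose that (a) fails. There are $n^{k-1}$ choices for $\ell_1$, and then at most $D$ choices for each of $y_1,\dots,y_r$ in turn. The point $y'_r$ is an edge on the light line $\ell_{r+1}$, so there are at most $D$ choices for $x_{i_1}$. Together with $\ell_1$ this determines $x$. Hence there are $O(D^{k+1}n^{k-1})$ exceptions.

Suppose that the walk is light but its tail is not. Then some $\ell'_h$ with $i_h\ne i_1$ is heavy. This line determines $x_{i_1}$, and once $u_1$ is chosen in one of $n$ ways it determines $\ell_h$. There are then at most $D$ choices for each of $y_{h-1},\dots,y_1$ in turn, and $y_1$ and $x_{i_1}$ determine $x$. The number of exceptions is at most
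\[ O(n^{k-1}/D^{k+1})\cdot n\cdot D^k=O(n^k/D). \]

Finally, suppose that the head and tail are light but the walk is not. Then some $\ell_h$ with $h\ge3$ and $i_h\ne i_1$ is heavy. This line determines $u_1$, and once $x_{i_1}$ is chosen it determines $\ell'_h$. There are at most $D$ choices for each of $y'_{h-1},\dots,y'_2$. Now $y'_2$ and $u_1$ determine $\ell_2$, which is light, so there are at most $D$ choices for $y_1$. Again this determines $x$, and there are $O(n^k/D)$ exceptions.
\end{proof}

Let $X$ consist of the non-edges that are left after discarding these exceptions, and fix $x\in X$. By (b) and induction, a walk from $x$ is light if and only if all its triples $(i_h,u_h,i_{h+1})$ are light walks from $x$. Draw an arc $i\to l$ whenever $(i,u,l)$ is a light walk for some $u$. A directed cycle would give a light walk that violates (a). So there is a linear order $<_x$ with $l<_xi$ for every arc $i\to l$. The directions decrease along each light walk, and in particular they are all distinct.

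Let $\cL_x$ be the set of last lines of light walks from $x$. Walks of length zero give the lines through $x$. If $\ell\in\cL_x$, then $E_x(\ell)\subs B(x)\setminus\{x\}$, which proves (i). For (ii), take a light walk ending in $\ell$, and suppose that $\ell'$ meets $\ell$ in the point whose free coordinate is $u\in A_{\dir(\ell)}(x)$. Since $\ell'\in\cL$ is light, appending $u$ and $\dir(\ell')$ gives a light walk ending in $\ell'$.
\end{proof}

By (i) we have $|\cL|=(k-o(1))n^{k-1}$. A \emph{pair} will mean $(x,\ell)$ with $x\in X$ and $\ell\in\cL_x$. Its \emph{value} is $b_{\dir(\ell)}(x)$, and its \emph{shadow} is the set of $\ell'\in\cL_x$ with $\dir(\ell')<_x\dir(\ell)$. We write $\pos_x(i)$ for the position of $i$ in the order $<_x$.

\begin{LEMMA}\label{lem:count}
Let $(x^1,\ell_1),\dots,(x^N,\ell_N)$ be pairs with distinct lines, such that no $\ell_h$ lies in the shadow of an earlier pair. Then $|H|-a|\cL|$ is at least the sum of their values.
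\end{LEMMA}

\begin{proof}
We list the lines of $\cL$ and attach a point of $X$ to each. For $h=1,\dots,N$, list the lines in the shadow of $(x^h,\ell_h)$ that have not appeared yet, in increasing $<_{x^h}$ order of direction, and then list $\ell_h$. By assumption $\ell_h$ has not appeared before. Attach $x^h$ to all these lines. Afterwards go through the points $x\in X$, list the remaining lines of $\cL_x$ in increasing $<_x$ order of direction, and attach $x$ to them.

If $x$ is attached to $\ell$, then by Lemma~\ref{lem:structure}(ii), $\ell$ is the last listed line through each edge of $E_x(\ell)$. These sets of edges are therefore disjoint. Adding up their sizes gives the result.
\end{proof}

Put $W=\sum_i b_i$, and choose a direction $i$ with $\sum_{x\in X}b_i(x)\ge|X|W/k$. For each line of $\cL$ in direction $i$ take a pair of largest value. None of these lines is in the shadow of any of these pairs, so Lemma~\ref{lem:count} gives
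\begin{equation}\label{eq:easy}
|H|\ge\Big(ka+\frac Wk-o(1)\Big)n^{k-1}.
\end{equation}
This accounts for the larger half of the $b_i$. The next lemma, which is the heart of the lower bound, accounts for the smaller half. For $m\ge1$ let $j(m)=|\{i:b_i<m\}|\ge1$, and put $m^*=b_{\lceil k/2\rceil}$.

\begin{LEMMA}\label{lem:schedule}
We have $\displaystyle |H|\ge\Big(ka+\frac{k}{32}\sum_{m=1}^{m^*}\frac1{j(m)}-o(1)\Big)n^{k-1}$.
\end{LEMMA}

\begin{proof}
We may assume that $m^*\ge1$. The plan is to give each direction $i$ a random target $M_i$, and to let each line in that direction look for a pair of value at least $M_i$. To put these pairs in an order suitable for Lemma~\ref{lem:count}, we first assign a time to every pair.

Let $M_1,\dots,M_k$ be independent copies of a random variable $M\in\{0,\dots,m^*\}$ with $\Pr(M\ge m)=1/(4j(m))$ for $1\le m\le m^*$. Put
\[ S(m)=\sum_{h=0}^m h\Pr(M=h),\qquad \mu=S(m^*)=\mathbb EM=\sum_{m=1}^{m^*}\frac1{4j(m)}. \]
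For $x\in X$ we define deterministic times $T_x(i)\ge0$, going through the directions in the order $<_x$. Once $T_x(l)$ is defined, say that $l$ is \emph{busy} at time $\theta$ if
\[ T_x(l)+S(M_l)-S(b_l(x))>\theta, \]
and let $g_l(\theta)$ be the probability of this event. Let $T_x(i)$ be the least $\theta\ge0$ that is at least all the previous times and satisfies $\sum_{l<_xi}g_l(\theta)\le1/2$. It exists because each $g_l$ is non-increasing, right-continuous and eventually zero.

We claim that all times are at most $\mu/2$. If $0\le\theta<\max_iT_x(i)$, then considering the first $i$ with $T_x(i)>\theta$ shows that $\sum_{l:\,T_x(l)\le\theta}g_l(\theta)>1/2$. Integrating over $\theta$ gives
\begin{align*}
\frac12\max_iT_x(i)&\le\sum_{l=1}^k\mathbb E\max\{0,S(M_l)-S(b_l(x))\}\\
&=\sum_{m=1}^{m^*}j(m)\Pr(M\ge m)\big(S(m)-S(m-1)\big)=\frac\mu4,
\end{align*}
as claimed.

Call a line \emph{tall} if it belongs to a pair of value at least $m^*$. Each $x\in X$ lies on at least $k/2$ tall lines, so there are at least $(k/2-o(1))n^{k-1}$ of them. For a tall line $\ell$ in direction $i$ and $0\le m\le m^*$, put
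\[ \phi_\ell(m)=\min\{T_x(i):\ell\in\cL_x,\ b_i(x)\ge m\}. \]
Among the points attaining this minimum, fix one with $\pos_x(i)$ smallest and call it $x(\ell,m)$.

Let $\psi_\ell=\phi_\ell-S$, and call $m\ge1$ \emph{good} for $\ell$ if $\psi_\ell(m)<\psi_\ell(h)$ for all $0\le h<m$. We have $\psi_\ell(0)\ge0$ and $\psi_\ell(m^*)\le-\mu/2$. The running minimum of $\psi_\ell$ drops only at good $m$. Since $\phi_\ell$ is non-decreasing, the drop at $m$ is at most $S(m)-S(m-1)$. As in the rising sun lemma, we conclude that
\begin{equation}\label{eq:good}
\sum_{m\text{ good for }\ell}m\Pr(M=m)\ge\frac\mu2.
\end{equation}

Now reveal the targets. For each tall line $\ell$, in direction $i$ say, let $x=x(\ell,M_i)$. \emph{Select} the pair $(x,\ell)$ if $M_i$ is good for $\ell$ and, for this $x$, no direction $l<_xi$ is busy at time $T_x(i)$. Given $M_i$, the second condition holds with probability at least $1/2$. By \eqref{eq:good}, the expected total value of the selected pairs is at least
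\[ \Big(\frac k2-o(1)\Big)n^{k-1}\cdot\frac\mu4=\Big(\frac k{32}\sum_{m=1}^{m^*}\frac1{j(m)}-o(1)\Big)n^{k-1}. \]

Order the selected pairs lexicographically by $(T_x(i),\pos_x(i))$, breaking ties arbitrarily. Suppose that $(x,\ell)$ and $(x',\ell')$ are selected, with directions $i$ and $l$, and that $\ell'$ is in the shadow of $(x,\ell)$. We check that $(x',\ell')$ comes first. If $b_l(x)\ge M_l$, then $x$ was a candidate in the choice of $x'$, so
\[ (T_{x'}(l),\pos_{x'}(l))\le(T_x(l),\pos_x(l))<(T_x(i),\pos_x(i)). \]
If $b_l(x)<M_l$, then, since $M_l$ is good for $\ell'$ and $l$ is not busy at time $T_x(i)$,
\begin{align*}
T_{x'}(l)=\phi_{\ell'}(M_l)&<\phi_{\ell'}(b_l(x))+S(M_l)-S(b_l(x))\\
&\le T_x(l)+S(M_l)-S(b_l(x))\le T_x(i).
\end{align*}
So Lemma~\ref{lem:count} applies for every choice of targets, and taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
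Write $Q=\sum_{m\ge1}\sum_{j(m)<i\le k}i^{-2}$, a sum with $W$ terms. The inner sum is at most $1/j(m)$. If $m>m^*$, then $j(m)\ge k/2$ and each of its terms is at most $4/k^2$. Therefore, by Lemma~\ref{lem:schedule} and \eqref{eq:easy},
\[ kQ\le k\sum_{m=1}^{m^*}\frac1{j(m)}+\frac{4W}k\le36\Big(\frac{|H|}{n^{k-1}}-ka\Big)+o(1). \qedhere \]
\end{proof}

\section{Saturated hypergraphs with few edges}\label{sec:upper}

We begin with the upper bound in Theorem~\ref{thm:exact}, which holds for every $k\ge2$. For $k=2$ the construction is essentially that of \cite{MS}. A vertex is \emph{universal} if every point containing it is an edge.

\begin{example}
Let $a=s-1$ and $b=t-s\ge1$. In each class take $a$ universal vertices, and give the $v$th of the remaining vertices the label $\lceil v/b\rceil$. A point with no universal vertex is an edge exactly when its smallest label occurs at least twice. The number of non-edges is
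\[ kb\sum_{m\ge1}\max\{0,n-a-mb\}^{k-1}=n^k-k\Big(a+\frac b2\Big)n^{k-1}+O(n^{k-2}), \]
so there are $\frac k2(s+t-2)n^{k-1}+O(n^{k-2})$ edges.

Let $x$ be a non-edge whose smallest label $m$ occurs in class $\rho$. Take the vertices of $x$, all universal vertices, and the $b$ vertices with label $m$ in each class other than $\rho$. They span a copy of $K_{s,t,\dots,t}$ in which $x$ is the only non-edge. So the hypergraph is saturated.

It is also $K_{s,t,\dots,t}$-free. Each side of a copy would contain a labelled vertex, so we could form an edge $y$ by taking a largest label from each side. The smallest label $m$ of $y$ occurs in two classes. No side contains a label below $m$, since substituting it into $y$ would give a non-edge. Hence those two sides have at most $a+b=t-1$ vertices each, which is impossible.
\end{example}

For the other constructions, given a vector $\bb$ of $k$ non-negative integers, put
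\[ f(\bb)=\limsup_{n\to\infty}\frac{\sat_n(b_1+1,\dots,b_k+1)}{n^{k-1}}. \]
Say that $H$ \emph{$\bb$-covers} a point $x$ if $x\in H$, or if $x$ lies in a box with side lengths $b_i+1$, in some order, whose other points are all edges. We write $0^j$ for $j$ zeros and $\one$ for an all-ones vector. The function $f$ is symmetric and non-decreasing, vanishes at zero vectors, and satisfies
\begin{equation}\label{eq:basic}
f(\bb+a\one)\le f(\bb)+ka,\qquad f(\bb,\bb')\le f(\bb)+f(\bb').
\end{equation}
For the first inequality, add $a$ universal vertices to each class. For the second, take $(H\times[n]^{k'})\cup([n]^k\times H')$, where $k'$ is the length of $\bb'$. In particular $f(\bb)\le\sum_i b_i$, and appending zeros does not increase $f$.

Duplicating a vertex preserves saturation. By duplicating vertices of least degree, we can thus pass from classes of size $m$ to classes of sizes $m$ and $m+1$ while multiplying the number of edges by at most $(1+1/m)^k$.

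\begin{proof}[Proof of Theorem~\ref{thm:gap}]
It is enough to prove $f(0,\alpha,\beta)\le\alpha+\beta/2$ for $\alpha\le\beta$. Indeed, we can take $\alpha=p_2-p_1$ and $\beta=p_k-p_1$, and then use \eqref{eq:basic} to add $p_1-1$ to the three entries and to append the other $k-3$ entries. For $\alpha=0$ and $\beta=1$, what follows is the classical covering code of Kalbfleisch and Stanton \cite{KS}.

We may assume that $n$ is even. Split each of the three classes into halves $V_i^+$ and $V_i^-$, each a copy of $\mathbb Z_{n/2}$, with indices taken modulo $3$. Let $G$ consist of an $\alpha$-regular bipartite graph between $V_i^+$ and $V_{i+1}^-$ for each $i$. Let $T$ consist of the triples whose vertices have the same sign and have sum in $\{1,\dots,\beta-\alpha\}$. The edges of $H$ are the triples in $T$ and the triples containing an edge of $G$. Then $|H|\le\frac32\alpha n^2+\frac12(\beta-\alpha)n^2$, as required.

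Two vertices of any non-edge have the same sign. We can name them $u$ and $v$ so that $N_G(u)$ lies in the class of $v$. Then $N_G(v)$ lies in the class of the third vertex $w$, and its sign is opposite to that of $v$. The sets
\[ \{u\},\qquad\{v\}\cup N_G(u),\qquad\{w\}\cup N_G(v)\cup\{w':uvw'\in T\} \]
have sizes $1$, $\alpha+1$ and $\beta+1$, and $uvw$ is the only non-edge that they span.
\end{proof}

The upper bound in Theorem~\ref{thm:main} needs two constructions, one for the small entries of $\bb$ and one for the large entries. The first is based on the order of the coordinates of a point.

\begin{LEMMA}\label{lem:stack}
Let $1\le j<k$, let $\beta\ge0$ be an integer, and let $\bb$ have length $k-j$. Then
\[ \frac{f(0^j,\bb+\beta\one)}k\le\frac\beta j+\frac{f(\bb)}{k-j}. \]
\end{LEMMA}

\begin{proof}
For $j=1$ this follows from \eqref{eq:basic}, so let $j\ge2$. Order all $kn$ vertices by their values in $[n]$, breaking ties by class. Partition $[n]^k$ into \emph{cells}, putting two points in the same cell if their first $j$ vertices are the same. The $j$th vertex is the \emph{pivot} of the cell. A cell whose pivot has value $z$ is a box with $k-j$ free coordinates, each taking $n-z$ or $n-z+1$ values. There are at most $k\binom{k-1}{j-1}z^{j-1}$ such cells.

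Put all cells with $z\le\beta+1$ or $z=n$ into $H$. They contain $O(n^{k-2})$ points. In each other cell place a smallest hypergraph that $\bb$-covers the cell in its free coordinates. Furthermore, let $\sigma$ be the sum of the values of the $j-1$ vertices before the pivot, and let $A$ consist of the $\beta$ numbers $u\in[z-1]$ with $u+\sigma\in\{1,\dots,\beta\}$ modulo $z-1$. Add to $H$ every point that is obtained from a point of the cell by replacing one or more free coordinates with elements of $A$. A non-edge has a box within its cell, and we can now enlarge each free side of this box by $A$. So every point is $(0^j,\bb+\beta\one)$-covered.

To count the edges we use the estimate
\[ I=\sum_{z=1}^nz^{j-1}(n-z)^{k-j-1}=\Big(\frac{(j-1)!\,(k-j-1)!}{(k-1)!}+o(1)\Big)n^{k-1}. \]
The hypergraphs inside the cells contribute at most
\[ k\binom{k-1}{j-1}f(\bb)I+o(n^{k-1})=\Big(\frac k{k-j}f(\bb)+o(1)\Big)n^{k-1}. \]
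If exactly one coordinate is replaced, then the old pivot becomes the $(j+1)$st vertex, and the sum of the first $j$ values lies in $\beta$ prescribed classes modulo $z-1$. At most $\beta z^{j-1}+O(z^{j-2})$ tuples in $[z]^j$ have this property. So these points contribute at most
\[ k\binom{k-1}j\beta I+o(n^{k-1})=\Big(\frac{k\beta}j+o(1)\Big)n^{k-1}. \]
Replacing two or more coordinates gives $O(n^{k-j-2})$ points for each of the $O(n^j)$ cells, which is negligible.
\end{proof}

For the large entries we borrow a scheme that Krivelevich, Sudakov and Vu \cite{KSV} used for covering codes: cover most points at random, and treat the rest recursively on a new set of coordinates. Here the codewords are replaced by boxes with unequal sides.

\begin{LEMMA}\label{lem:partial}
Let $\bb$ have length $r$ and average entry $\tau>0$. For large $n$ there is a hypergraph in $[n]^{9r}$ with at most $(4\tau+o(1))n^{9r-1}$ edges that $(\bb,0^{8r})$-covers all but at most $n^{9r}/7$ points.
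\end{LEMMA}

\begin{proof}
Let $c_1\ge\dots\ge c_q$ be the positive entries of $\bb$. Take disjoint sets of coordinates $G_1,\dots,G_q$ with $|G_h|=\lceil4(1+c_h/\tau)\rceil$, and put $\gamma_i=c_h$ for $i\in G_h$. This uses $d\le9r$ coordinates. We work in $[n]^d$ and take the product with $[n]^{9r-d}$ at the end.

Call $J\subs[d]$ \emph{sufficient} if $|J\cap(G_1\cup\dots\cup G_h)|\ge h$ for every $h\le q$. In that case the $h$th largest of the numbers $\gamma_i$ with $i\in J$ is at least $c_h$. Choose $J$ at random, including each $i$ independently with probability $\tau/(\tau+\gamma_i)$. The $h$th intersection has mean at least $4h$. By Chernoff's bound, $J$ fails to be sufficient with probability at most $\sum_{h\ge1}e^{-9h/8}<1/2$.

Put $w(J)=\prod_{i\in J}\gamma_i^{-1}$, so that the probability of $J$ is proportional to $\tau^{|J|}w(J)$. Let $\sigma_m$ be the sum of $w(J)$ over all sets of size $m$, and let $\sigma_m^*$ be the sum over the sufficient ones. We have $\sum_m\tau^m\sigma_m^*\ge\frac12\sum_m\tau^m\sigma_m$ and $\sigma_0^*=0$. Hence there is $1\le m\le d$ with
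\begin{equation}\label{eq:level}
\sigma_{m-1}\le2\tau\sigma_m^*.
\end{equation}

For a box $C=\prod_iC_i$ with $|C_i|=\gamma_i$, let $J_C(x)=\{i:x_i\notin C_i\}$ and $H_C=\{x:|J_C(x)|<m\}$. Writing $\Gamma=\prod_i\gamma_i$, we have $|H_C|=(1+o(1))\Gamma\sigma_{m-1}n^{m-1}$. There are $N=(1+o(1))\Gamma\sigma_m^*n^m$ points $x$ for which $J_C(x)$ is sufficient and has size $m$. Each of them is covered by $H_C$. Indeed, the box with sides $C_i\cup\{x_i\}$ for $i\in J_C(x)$ and $\{x_i\}$ otherwise is large enough, and all its other points are in $H_C$.

Take the union of $H_C$ over $\lfloor2n^d/N\rfloor$ independent, uniformly random boxes $C$. By \eqref{eq:level} it has at most $(4\tau+o(1))n^{d-1}$ edges. A given point is uncovered with probability at most $(1-N/n^d)^{\lfloor2n^d/N\rfloor}$. This tends to $e^{-2}<1/7$ if $m<d$, and to $0$ if $m=d$. So some choice of boxes is as required.
\end{proof}

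\begin{LEMMA}\label{lem:top}
If $r$ is a power of two and $\bb$ has length $r$ and average entry $\tau$, then $f(\bb,0^{19r})\le7\tau$.
\end{LEMMA}

\begin{proof}
We use induction on $r$. The cases $r=1$ and $\tau=0$ are clear. The larger half of the entries has average at most $2\tau$, so by induction these entries together with $19r/2$ zeros have $f\le14\tau$. Each entry of the smaller half is at most $2\tau$, so by Lemma~\ref{lem:stack} these entries together with $r/2$ zeros have $f\le4\tau$. Hence $f(\bb,0^{10r})\le18\tau$ by \eqref{eq:basic}.

Let $H_2\subs[n]^{11r}$ be a smallest hypergraph that $(\bb,0^{10r})$-covers every point. Let $H_1\subs[n]^{9r}$ be given by Lemma~\ref{lem:partial}, and let $U$ be the set of points it leaves uncovered. Then $(H_1\times[n]^{11r})\cup(U\times H_2)$ covers all of $[n]^{20r}$. It follows that $f(\bb,0^{19r})\le4\tau+18\tau/7\le7\tau$.
\end{proof}

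\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $b_i=p_i-p_1$ and $W=\sum_ib_i\le k^2Q$. By \eqref{eq:basic} it suffices to prove $f(\bb)\le2000kQ$. Since $f(\bb)\le W$, we may assume that $k>2000$. Choose an integer $L$ with $2^{L+1}\le k<2^{L+2}$, and a power of two $r$ with $40r\le k<80r$.

For $0\le h<L$, raise the entries with indices in $[2^h,2^{h+1})$ to $b_{2^{h+1}-1}$. This leaves $k'>k/2\ge20r$ further entries, and we raise all but the last $r$ of them to $b_{k-r}$. Now apply Lemma~\ref{lem:stack} repeatedly, with $j=1,2,4,\dots,2^{L-1}$. What remains is a vector of length $k'$ with at most $r$ positive entries and with sum at most $W$. Applying Lemma~\ref{lem:top} to it gives
\[ \frac{f(\bb)}k\le\sum_{h=0}^{L-2}\frac{b_{2^{h+2}}}{2^h}+\frac{b_{k-r}}{2^{L-1}}+\frac{7W}{rk'}. \]
The sum of $i^{-2}$ over $2^{h+2}\le i<2^{h+3}$ is at least $2^{-h-3}$, so the first term is at most $8Q$. Since $b_{k-r}\le W/r\le80W/k$, the other two terms add up to at most $(640+1120)W/k^2\le1760Q$.
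\end{proof}

\section{The $K_{s,t,\dots,t}$ case}\label{sec:case}

It remains to prove the lower bound in Theorem~\ref{thm:exact}. Let $H$ be a smallest saturated hypergraph, put $a=s-1$ and $b=t-s$, and apply Lemma~\ref{lem:structure}. We will distribute the edges among the lines so that each line of $\cL$ receives at least $a+b/2$ on average, apart from one exceptional type of line. We then look at the planes through the exceptional lines to find the edges that they lack.

The \emph{root} of $x\in X$ is the direction in which $B(x)$ has side length $s$. For $\ell\in\cL$, let $R(\ell)$ be the set of roots of the points $x$ with $\ell\in\cL_x$. For each $\rho\in R(\ell)$, choose such a point $x$ with root $\rho$ and with $\pos_x(\dir(\ell))$ smallest, and put $E^\rho(\ell)=E_x(\ell)$. This set has $a$ edges if $\rho=\dir(\ell)$, and $a+b$ edges otherwise. Lemma~\ref{lem:structure}(ii) gives two properties.
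\begin{enumerate}
\item[(P1)] If $\ell'\in\cL$ meets $E^\rho(\ell)$, then $\rho\in R(\ell')$.
\item[(P2)] For fixed $\rho$, the sets $E^\rho(\ell)$ are pairwise disjoint.
\end{enumerate}
To see (P2), note that a common edge of $E^\rho(\ell)$ and $E^\rho(\ell')$ would make each of the two smallest positions less than the other.

We now use a random ordering, in the spirit of the set-pair inequality of Bollob\'as \cite{B65}. Order the directions uniformly at random, and let each $\ell\in\cL$ \emph{take} the edges of $E^\rho(\ell)$, where $\rho$ is the first element of $R(\ell)$. No edge is taken twice: by (P1) two lines taking it would use the same $\rho$, contrary to (P2). Let $u(e)$ be the probability that the edge $e$ is not taken. Taking expectations gives
\begin{equation}\label{eq:identity}
|H|=\Big(a+\frac b2\Big)|\cL|+\sum_{\ell\in\cL}\eta(\ell)+\sum_{e\in H}u(e),
\end{equation}
where $\eta(\ell)=b/2-b/|R(\ell)|$ if $\dir(\ell)\in R(\ell)$, and $\eta(\ell)=b/2$ otherwise.

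We divide the lines of $\cL$ into three types. A line $\ell$ is
\begin{itemize}
\item \emph{poor} if $R(\ell)=\{\dir(\ell)\}$, in which case $\eta(\ell)=-b/2$;
\item \emph{simple} if $|R(\ell)|=2$ and $\dir(\ell)\in R(\ell)$, in which case $\eta(\ell)=0$;
\item \emph{rich} otherwise, in which case $\eta(\ell)\ge b/6$.
\end{itemize}
A rich line with $|R(\ell)|=2$ is called a \emph{bridge}. It has $\eta(\ell)=b/2$. Let $P$ and $Y$ be the numbers of poor and rich lines.

A \emph{plane} is obtained by fixing all but two coordinates. For a plane with free directions $i$ and $\rho$, let $\cS_i$ and $\cS_\rho$ be the sets of lines in the plane, in these respective directions, that have $R(\ell)=\{i,\rho\}$. Put
\[ U^\rho=\bigcup_{\ell\in\cS_i\cup\cS_\rho}E^\rho(\ell),\qquad U^i=\bigcup_{\ell\in\cS_i\cup\cS_\rho}E^i(\ell). \]
We say that the plane \emph{releases} the edges in the symmetric difference of $U^\rho$ and $U^i$. By (P2),
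\begin{equation}\label{eq:release}
|U^\rho|-|U^i|=b\,(|\cS_i|-|\cS_\rho|).
\end{equation}
Let $Z$ be the sum over all planes of the number of edges released.

\begin{LEMMA}\label{lem:surplus}
If $k\ge4+2a/b$, then $\displaystyle\sum_{\ell\text{ rich}}\eta(\ell)+\sum_{e\in H}u(e)\ge\frac{bY+Z}{2(k-1)}$.
\end{LEMMA}

\begin{proof}
Let $e$ be released by a plane as above, say $e\in E^\rho(\ell)\setminus U^i$ with $\ell\in\cS_i\cup\cS_\rho$. The line $\ell$ takes $e$ with probability $1/2$. By (P1) and (P2), $e$ lies in at most one other set $E^\sigma(\ell')$, and for that set $\sigma=i$ and $R(\ell')\supseteq\{i,\rho\}$. If $\ell'$ were simple, it would belong to $\cS_i\cup\cS_\rho$, contrary to $e\notin U^i$. So $\ell'$ is rich. In particular, no other plane releases $e$.

If there is no such $\ell'$, or if $|R(\ell')|\ge3$, then $u(e)\ge\frac16\ge\frac1{2(k-1)}$. Otherwise $\ell'$ is a bridge, and we charge $e$ to it. A bridge is charged at most $2(a+b)$ times, and the hypothesis on $k$ is equivalent to
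\[ \frac b2\ge\frac{b+2(a+b)}{2(k-1)}. \]
So each bridge pays for itself and for the edges charged to it. Every other rich line has $\eta(\ell)\ge\frac b6\ge\frac b{2(k-1)}$.
\end{proof}

\begin{LEMMA}\label{lem:poor}
We have $Y+Z/b\ge(k-1)P-o(n^{k-1})$.
\end{LEMMA}

\begin{proof}
Choose a positive $\delta=o(1)$ such that at most $\delta^3n^k$ points lie outside $X$. Call a line \emph{clean} if at most $\delta^2n$ of its points lie outside $X$. All but $o(n^{k-1})$ lines are clean. If a point of $X$ lies on a poor line, then its root is the direction of that line. So it lies on at most one poor line.

An \emph{oriented plane} is a plane with one of its two directions singled out. The lines in that direction $\rho$ are its \emph{columns}, and the lines in the other direction $i$ are its \emph{rows}. Let $g$ be the number of poor columns, and put $w=n-|\cS_\rho|\ge g$. Call the oriented plane \emph{relevant} if $g\ge\delta n$. There are $O(n^{k-2})$ oriented planes, and each poor line is a column in $k-1$ of them. Hence the sum of $g$ over the relevant ones is $(k-1)P-o(n^{k-1})$.

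In a relevant oriented plane, each clean row $\ell$ meets a poor column in a point of $X$. Thus $\rho\in R(\ell)$, so $\ell$ is rich or belongs to $\cS_i$. If $y$ rows are clean and rich, and $y_0$ rows are not clean, then $n-|\cS_i|\le y+y_0$. Therefore
\[ w\le y+y_0+\max\{0,|\cS_i|-|\cS_\rho|\}. \]
Multiplying by $g/w\le1$ gives
\begin{equation}\label{eq:plane}
g\le\frac gw\,y+y_0+\max\{0,|\cS_i|-|\cS_\rho|\}.
\end{equation}
We sum \eqref{eq:plane} over the relevant oriented planes. The terms $y_0$ contribute $o(n^{k-1})$, and by \eqref{eq:release} the last terms contribute at most $Z/b$. It remains to show that each clean rich line contributes at most $1+o(1)$ to the first terms.

Fix such a line $\ell$, in direction $i$. Let $I$ be the set of column directions of the relevant oriented planes that have $\ell$ as a row, and write $g_\rho$ and $w_\rho$ for their parameters. We may assume that $I$ is non-empty, so that $G=\sum_{\rho\in I}g_\rho\ge\delta n$. At least $G-k\delta^2n\ge(1-k\delta)G$ points of $\ell\cap X$ lie on a poor line with direction in $I$. Take such a point and any $\rho\in I$. Either the line through the point in direction $\rho$ is poor, or the root of the point is outside $\{i,\rho\}$. In both cases this line is not in $\cS_\rho$. So $w_\rho\ge(1-k\delta)G$ for every $\rho\in I$, and $\sum_{\rho\in I}g_\rho/w_\rho\le1+o(1)$.
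\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:identity} and the last two lemmas,
\[ |H|\ge\Big(a+\frac b2\Big)|\cL|-\frac b2P+\frac{bY+Z}{2(k-1)}\ge k\Big(a+\frac b2\Big)n^{k-1}-o(n^{k-1}). \]
Since $a+b/2=(s+t-2)/2$, this matches the $K_{s,t,\dots,t}$-free example in Section~\ref{sec:upper}.
\end{proof}

\section{Concluding remarks}

We do not know whether the formula in Theorem~\ref{thm:exact} holds for all $k\ge3$ and $s<t$. The hypothesis on $k$ was used only in Lemma~\ref{lem:surplus}. Each point of $X$ is on at most one poor line, so $P\le(1+o(1))n^{k-1}$ in any case. Thus \eqref{eq:identity} shows that the coefficient $\frac k2(s+t-2)$ is always correct to within $(t-s)/2$.

For $k=3$, the bound in Theorem~\ref{thm:gap} is asymptotically tight when $p_1=p_2=p_3$, by Alon's theorem, and for $K_{1,1,2}$, by Rodemich's. It would be interesting to decide whether it is tight for every triple.

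The constants in Theorem~\ref{thm:main} are far from optimal. We also do not claim that the hypergraphs constructed for Theorems~\ref{thm:main} and~\ref{thm:gap} are $K_{p_1,\dots,p_k}$-free, and it remains open whether those upper bounds hold under this additional requirement.

\end{document}
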